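# Sharp $L^2$ error estimates for space-time trace finite elements on evolving surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii and Reusken proved that the linear space-time trace finite element method converges with second order in $H^{-1}$ of the space-time surface, and left the $L^2$ estimate open. We show that the $L^2$ estimate is false: for a fixed smooth solution and meshes of congruent simplices, the error can be as large as $ch^{3/2}$. We then show that normal derivative stabilization with weight $\rho\simeq h^{-1}$ gives the optimal $L^2$ order for all polynomial degrees, also uniformly in time up to a logarithm. Neither a coercivity condition on the velocity nor a mean-value penalty is needed. For linear elements and $1\le\rho\lesssim h^{-1}$, the worst-case $L^2$ error has the exact order $h^{3/2}\rho^{-1/2}$.

## 1. Introduction

Let $\Gamma(t)\subset\mathbb R^d$, $d\in\{2,3\}$, $0\le t\le T$, be a smooth closed connected hypersurface transported by a smooth velocity field $w$. On $\mathcal S=\bigcup_t\Gamma(t)\times\{t\}$ we consider

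$$\dot u+(\operatorname{div}_\Gamma w)u-\nu\Delta_\Gamma u=f,\qquad u(\cdot,0)=u_0,\tag{1.1}$$

where $\nu>0$ and $\dot u=\partial_tu+w\cdot\nabla u$. The space-time trace finite element method [2] approximates $u$ by traces on $\mathcal S$ of bulk finite element functions that are discontinuous in time. We write $h$ for the mesh size, $\tau$ for the time step and $e=u-u_h$ for the error.

### Previous results

Olshanskii and Reusken [1] treat linear elements with $\tau\simeq h$. They add a sufficiently large penalty on the mean value and assume

$$\operatorname{div}_\Gamma w+\nu c_F(t)\ge c_0>0,\tag{1.2}$$

where $c_F(t)$ is the first nonzero eigenvalue of $-\Delta_{\Gamma(t)}$. With $M_*=\|u\|_{H^2(\mathcal S)}+\sup_t\|u\|_{H^2(\Gamma(t))}$ and the energy norm defined below, they prove

$$|||e|||\le ChM_*,\qquad \|e\|_{H^{-1}(\mathcal S)}\le Ch^2M_*.\tag{1.3}$$

Experiments suggest second order in $L^2(\mathcal S)$. Proving this, and removing (1.2) and the penalty, are posed as open problems in [1, §9]. The survey [3] records the same gap between the norms.

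Sass and Reusken [4] extended the method to higher order and added the normal derivative stabilization of [9, 10]. In [5] they proved optimal energy-norm bounds for that version, including the error from approximating the geometry. Energy-norm bounds for a finite difference variant are in [6]. Optimal $L^2$ bounds are known for Lagrangian surface elements [8], and for a semidiscrete trace method on a stationary surface [7]. To our knowledge, no $L^2(\mathcal S)$ bound of higher order than the energy bound has been proved for the space-time trace method, with or without stabilization.

### What is new

1. With normal derivative stabilization we prove optimal-order $L^2(\mathcal S)$ bounds for all degrees, and $L^\infty(L^2)$ bounds that lose only a factor $|\log\tau|^{1/2}$. We do not need (1.2), the mean-value penalty, quasi-uniformity, or $\tau\simeq h$ (Theorem 1 and Corollary 2).
2. The second-order $L^2$ estimate is false for the unmodified method of [1]. It also fails whenever the stabilization weight is $o(h^{-1})$ (Theorem 3).
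3. For the unmodified method, averages of the error over time steps converge in $L^2$ with order $3/2$ (Theorem 4).

As in [1], geometry and integration are exact.

We use duality with a time-discrete adjoint problem, following Eriksson and Johnson [11] and Meidner and Vexler [12], together with Schatz's argument [13] for indefinite forms. The obstacle is that traces on a moving surface are not polynomials in time. Lemma 6 shows that the stabilization controls their distance from such polynomials.

## 2. Setting and results

Let $\mathsf d(\cdot,t)$ be the signed distance to $\Gamma(t)$. Put $\mathbf n_t=\nabla\mathsf d(\cdot,t)$ and $p_tx=x-\mathsf d(x,t)\mathbf n_t(x)$. These functions are smooth in a tubular neighbourhood of fixed width. Let $f\in L^2(\mathcal S)$ and let $u\in H^1(\mathcal S)$ be a weak solution of (1.1). We extend it by $u(x,t)=u(p_tx,t)$, so that $\mathbf n_t\cdot\nabla u=0$.

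Put $\tau=T/N$, $t_n=n\tau$, $I_n=[t_{n-1},t_n]$ and $\Gamma_n=\Gamma(t_n)$. Let $\mathcal S^n$ be the part of $\mathcal S$ over $I_n$. A function $v$ on $\mathcal S^n$ has traces $v^n$ on $\Gamma_n$ and $v_+^{n-1}$ on $\Gamma_{n-1}$.

A set used as a subscript denotes the $L^2$ norm or inner product over that set. Without a subscript, the set is the surface $\Gamma_n$ on which the arguments are defined. We also write

$$\|v\|_n^2=\int_{I_n}\|v\|_{\Gamma(t)}^2\,dt,\qquad \|v\|_{\mathcal S}^2=\sum_n\|v\|_n^2,\qquad \bar v(t)=\int_{\Gamma(t)}v .$$

For each $n$ take a conforming, uniformly shape-regular simplicial bulk mesh with element diameters at most $h$. The meshes for different $n$ may be unrelated. Let $\omega_n$ be the union of the closed simplices that meet $\Gamma(t)$ for some $t\in I_n$. Let $V_n$ be the continuous piecewise polynomials of degree $k\ge1$ on $\omega_n$, and let $W_n=\mathbb P_q(I_n;V_n)$ with $q\ge0$.

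For $\rho,\sigma\ge0$ define

$$J_n(\phi,v)=\rho\int_{I_n}(\mathbf n_t\cdot\nabla\phi,\mathbf n_t\cdot\nabla v)_{\omega_n}\,dt,$$

$$B_n(\phi,v)=(\phi^n,v^n)+\int_{I_n}\Big[-(\phi,\dot v)_{\Gamma(t)}+\nu(\nabla_\Gamma\phi,\nabla_\Gamma v)_{\Gamma(t)}+\sigma\bar\phi\bar v\Big]dt+J_n(\phi,v).$$

The method sets $u_h^0=u_0$ and seeks $u_h|_{I_n}\in W_n$ such that

$$B_n(u_h,v)-(u_h^{n-1},v_+^{n-1})=\int_{I_n}\big[(f,v)_{\Gamma(t)}+\sigma\bar u\bar v\big]dt\qquad\forall v\in W_n.\tag{2.1}$$

Here $\bar u(t)=\bar u_0+\int_0^t\bar f$ is known from the data. The transport formula is

$$\frac d{dt}(\phi,v)_{\Gamma(t)}=(\dot\phi,v)_{\Gamma(t)}+(\phi,\dot v)_{\Gamma(t)}+(\phi\operatorname{div}_\Gamma w,v)_{\Gamma(t)}.\tag{2.2}$$

It shows that (2.1) is the method of [1] when $k=q=1$, $\rho=0$, $u_0=0$ and $\bar f=0$. It also gives Galerkin orthogonality:

$$B_n(e,v)=(e^{n-1},v_+^{n-1})\quad\forall v\in W_n,\qquad e^0=0.\tag{2.3}$$

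Define

$$E_n(v)^2=\|v\|_n^2+\|\nabla_\Gamma v\|_n^2+J_n(v,v),$$

$$|||e|||^2=\max_n\|e^n\|^2+\sum_n\big(\|e_+^{n-1}-e^{n-1}\|^2+E_n(e)^2\big).$$

Functions in $W_n$ with $E_n(v)=0$ contribute nothing to (2.1), and uniqueness is understood modulo these functions.

Throughout we assume $\rho(h+\tau)\le C_0$ for a fixed $C_0$. Constants may depend on $\mathcal S,w,\nu,\sigma,T,k,q,C_0$, the shape regularity, and the constants in any assumed relation $\simeq$. They do not depend on $h,\tau,\rho,u$, or on how the surface cuts the mesh.

For $\rho>0$ put

$$\varepsilon=h+\tau+(\tau/\rho)^{1/2},\qquad \ell=1+\log N,$$

$$\alpha_n(\eta)=\|\eta\|_n+\tau\|\dot\eta\|_n,\qquad A_n(\eta)=(1+\rho^{-1})\alpha_n(\eta)+\varepsilon E_n(\eta).$$

**Theorem 1.** Let $w$ be any smooth velocity field and let $\sigma\ge0$. There are $\gamma\in(0,1)$ and $C$ such that, if $\varepsilon\le\gamma$ and $h^2\le\gamma\tau$, then (2.1) has a unique solution, and for every $v\in\prod_nW_n$,

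$$\|e\|_{\mathcal S}+\varepsilon|||e|||\le C\Big(\sum_nA_n(u-v)^2\Big)^{1/2}.\tag{2.4}$$

If in addition $\ell\varepsilon^2\le\gamma\tau$, then

$$\sup_t\|e\|_{\Gamma(t)}\le C\ell^{1/2}\max_n\tau^{-1/2}A_n(u-v).\tag{2.5}$$

**Corollary 2.** Let $u\in H^r(\mathcal S)$ with $r=\max(k,q)+1$. Put $M=\|u\|_{H^r(\mathcal S)}$ and $M_\infty=\max_n\tau^{-1/2}\|u\|_{H^r(\mathcal S^n)}$.

(a) Let $\rho\simeq(h+\tau)^{-1}$, and let $\tau$ and $h^2/\tau$ be sufficiently small. Then

$$\|e\|_{\mathcal S}\le C\,(h^{k+1}+\tau h^k+\tau^{q+1})\,M.$$

If $\ell h^2/\tau$ is also sufficiently small, then

$$\sup_t\|e\|_{\Gamma(t)}\le C\ell^{1/2}(h^{k+1}+\tau h^k+\tau^{q+1})\,M_\infty.$$

(b) Let $k=q$ and $\tau\simeq h$, and let $h/\rho$ be sufficiently small. Then

$$|||e|||\le Ch^kM,\qquad \|e\|_{\mathcal S}\le Ch^{k+1/2}\rho^{-1/2}M.$$

The term $\tau h^k$ can be dropped if $\tau\lesssim h$ or $q\le k$. The quantity $M_\infty$ is bounded for smooth $u$. For linear elements, (a) reads

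$$\|u-u_h\|_{\mathcal S}\le C(h^2+\tau^2)\|u\|_{H^2(\mathcal S)}.$$

In the next theorem $h$ is the spacing of a Cartesian grid, and the simplices have diameter $\sqrt d\,h$.

**Theorem 3.** Let $d\in\{2,3\}$, $k=q=1$ and $\nu=T=1$, and fix $\sigma\ge0$. There are a smooth closed surface translating with constant velocity, a smooth solution $u$ with $u_0=0$ and $\bar u=0$, and $c>0$ with the following property. Let $N$ be even and sufficiently large, let $h=\tau/2$, and let $0\le\rho\le C_0/h$. Then there is a conforming mesh of congruent Kuhn simplices, the same in all time steps, on which every solution of (2.1) satisfies

$$\|e\|_{\mathcal S}\ge c\,h^{3/2}(1+\rho)^{-1/2}.$$

In this example $\operatorname{div}_\Gamma w=0$, so (1.2) holds. Taking $\rho=0$ shows that $H^{-1}(\mathcal S)$ cannot be replaced by $L^2(\mathcal S)$ in (1.3). For $\rho\ge1$ the lower bound matches Corollary 2(b). Thus, for linear elements with $\tau\simeq h$ and $0\le\rho\lesssim h^{-1}$, second order holds uniformly over shape-regular meshes if and only if $\rho\simeq h^{-1}$.

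For $t\in I_n$ let $\Psi_t:\Gamma_n\to\Gamma(t)$ be the inverse of $p_{t_n}|_{\Gamma(t)}$. On the cylinder $Q_n=\Gamma_n\times I_n$ define the pullback $\hat v(y,t)=v(\Psi_ty,t)$.

**Theorem 4.** For the unmodified method ($k=q=1$, $\rho=0$), under the hypotheses of [1] that give (1.3), and for small $h$,

$$\Big(\tau\sum_n\Big\|\frac1\tau\int_{I_n}\hat e\,dt\Big\|^2\Big)^{1/2}\le Ch^{3/2}M_*.$$

## 3. Geometry and interpolation

From now on $h$ and $\tau$ are small. Let $s,t\in I_n$. For $|a|$ below a fixed threshold, $p_s$ maps the parallel surface $\{\mathsf d(\cdot,t)=a\}$ diffeomorphically onto $\Gamma(s)$. The derivatives of this map and of its inverse are uniformly bounded. This is clear for $s=t$, and persists for $|s-t|\le\tau$ by smoothness.

Let $U_h(t)=\{|\mathsf d(\cdot,t)|\le h\}$. The set $\omega_n$ lies within distance $C(h+\tau)$ of $\Gamma(t)$. Integrating over $a$ and using $\rho(h+\tau)\le C_0$ gives

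$$\|g\circ p_s\|_{\Gamma(t)}^2+h^{-1}\|g\circ p_s\|_{U_h(t)}^2+\rho\|g\circ p_s\|_{\omega_n}^2\le C\|g\|_{\Gamma(s)}^2.\tag{3.1}$$

The map $\Psi_t$ is smooth in $t$, and $\Psi_{t_n}$ is the identity. Hence the metric and area element pulled back by $\Psi_t$ differ from those of $\Gamma_n$ by $O(\tau)$.

Let $\mathcal I_h$ be Lagrange interpolation into $V_n$. It is defined on $H^2$ because $d\le3$. Full gradients on $\Gamma(t)$ are taken elementwise, from any adjacent simplex.

**Lemma 5.** Let $s,t\in I_n$, $1\le l\le k$ and $\zeta=(1-\mathcal I_h)(g\circ p_s)$. Then

$$\|\zeta\|_{\Gamma(t)}+h\|\nabla\zeta\|_{\Gamma(t)}+h\rho^{1/2}\|\nabla\zeta\|_{\omega_n}\le Ch^{l+1}\|g\|_{H^{l+1}(\Gamma(s))}.$$

*Proof.* On a simplex $K$ of diameter $h_K$ we have the trace inequality (cf. [14])

$$\|\phi\|_{K\cap\Gamma(t)}^2\le C\big(h_K^{-1}\|\phi\|_K^2+h_K\|\nabla\phi\|_K^2\big).$$

To obtain it, extend $\phi$ to $\mathbb R^d$ with the scaled $H^1$ bound, and apply the one-dimensional trace inequality on normal segments of length $h_K$.

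Apply this inequality to $\zeta$ and $\nabla\zeta$ and use the standard interpolation estimates. Every simplex meeting $\Gamma(t)$ lies in $U_h(t)$, so

$$\|\zeta\|_{\Gamma(t)}^2+h^2\|\nabla\zeta\|_{\Gamma(t)}^2\le Ch^{2l+1}|g\circ p_s|_{H^{l+1}(U_h(t))}^2.$$

Also $\|\nabla\zeta\|_{\omega_n}\le Ch^l|g\circ p_s|_{H^{l+1}(\omega_n)}$. The chain rule and (3.1) finish the proof. ∎

A function $\xi\in W_n$ defines two functions on $Q_n$. One is the pullback $\hat\xi$ of its trace on $\mathcal S^n$. The other is its restriction to $Q_n$, which is a polynomial in time. The stabilization controls their difference.

**Lemma 6.** For $\rho>0$ and $\xi\in W_n$,

$$\|\hat\xi-\xi\|_{Q_n}\le C\varepsilon E_n(\xi),\tag{3.2}$$

$$\tau^{1/2}\sup_{s\in I_n}\|\xi(\cdot,s)\|_{\Gamma(s)}\le C\big(\|\xi\|_n+\varepsilon E_n(\xi)\big).\tag{3.3}$$

*Proof.* Let $s,t\in I_n$ and $x\in\Gamma(s)$. The segment from $p_tx$ to $x$ is normal to $\Gamma(t)$ and has length at most $C\tau$.

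This segment lies in $\omega_n$. Indeed, $\mathsf d(\cdot,t)$ and $\mathsf d(\cdot,s)$ both increase strictly in the direction $\mathbf n_t$, and they vanish at opposite ends of the segment. They therefore have opposite signs at each interior point. By continuity in time, that point lies on $\Gamma(t')$ for some $t'$ between $s$ and $t$.

Integrating along these segments and using Cauchy–Schwarz gives

$$\|\phi-\phi\circ p_t\|_{\Gamma(s)}^2\le C\tau\|\mathbf n_t\cdot\nabla\phi\|_{\omega_n}^2,\qquad\phi\in V_n.\tag{3.4}$$

Next, for $y\in\Gamma_n$, the curve $s\mapsto p_t\Psi_sy$, $t\le s\le t_n$, runs on $\Gamma(t)$ from $\Psi_ty$ to $p_ty$ with bounded speed. Each map $p_t\Psi_s$ is a diffeomorphism with uniformly bounded inverse Jacobian. Integrating along these curves gives

$$\|\phi\circ p_t-\phi\circ\Psi_t\|_{\Gamma_n}\le C\tau\|\nabla_\Gamma\phi\|_{\Gamma(t)},$$

first for smooth $\phi$, and then for $\phi\in H^1(\Gamma(t))$ by density. Combine this with (3.4) for $s=t_n$, take $\phi=\xi(\cdot,t)$, and integrate over $t$. This proves (3.2).

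For fixed $s$, the map $t\mapsto\xi(\cdot,t)|_{\Gamma(s)}$ is a polynomial. The inverse inequality in time, (3.4) and (3.1) give

$$\tau\|\xi(\cdot,s)\|_{\Gamma(s)}^2\le C\int_{I_n}\|\xi(\cdot,t)\|_{\Gamma(s)}^2\,dt\le C\Big(\|\xi\|_n^2+\frac\tau\rho J_n(\xi,\xi)\Big).$$

This proves (3.3). ∎

## 4. A time-discrete dual problem

On $\Gamma_n$ define

$$L_nz=-\nu\Delta_{\Gamma_n}z-w(\cdot,t_n)\cdot\nabla_{\Gamma_n}z+\sigma\int_{\Gamma_n}z.$$

Let $\kappa\in\mathbb P_q(I_n)$ satisfy $\int_{I_n}\kappa\chi\,dt=\chi(t_n)$ for all $\chi\in\mathbb P_q(I_n)$. Its Legendre expansion shows that $\kappa$ has degree exactly $q$ and that $\|\kappa\|_{I_n}=(q+1)\tau^{-1/2}$.

Given $\varphi^n\in L^2(\Gamma_n)$ and $g_n\in\mathbb P_q(I_n;L^2(\Gamma_n))$, one backward step finds $z_n\in\mathbb P_q(I_n;H^2(\Gamma_n))$ with

$$-z_n'+L_nz_n+\kappa\,\delta_n=g_n,\qquad \delta_n=z_n(t_n)-\varphi^n.\tag{4.1}$$

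It then sets $\varphi^{n-1}=z_n(t_{n-1})\circ p_{t_n}|_{\Gamma_{n-1}}$. Put

$$Z_n^2=\|z_n\|_{L^2(I_n;H^2(\Gamma_n))}^2+\|z_n'\|_{Q_n}^2+\tau^{-1}\|\delta_n\|^2.$$

**Lemma 7.** For small $\tau$, problem (4.1) is uniquely solvable, and the following hold.

1. If $\varphi^n=0$, then $Z_n+\tau^{-1/2}\|\varphi^{n-1}\|\le C\|g_n\|_{Q_n}$.
2. If the recursion starts from $\varphi^N=0$, then $\sum_nZ_n^2\le C\sum_n\|g_n\|_{Q_n}^2$.
3. If it starts from $\varphi^m\in L^2(\Gamma_m)$ and all $g_n$ vanish, then $\sum_{n\le m}(m-n+1)\tau Z_n^2\le C\|\varphi^m\|^2$.

*Proof.* We drop the index $n$ from $z,g,\delta,Q$. Let

$$\Lambda=1-\nu\Delta_{\Gamma_n},\qquad |v|_1^2=\|v\|^2+\nu\|\nabla_\Gamma v\|^2,\qquad G=L_n-\Lambda.$$

Uniformly in $n$, we have $\|Gv\|\le C|v|_1$ and, by elliptic regularity, $\|v\|_{H^2}\le C\|\Lambda v\|$.

*Solvability.* For scalar $\chi\in\mathbb P_q(I_n)$ let $\mathcal D\chi=-\chi'+\kappa\chi(t_n)$. Then

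$$\int_{I_n}\chi\,\mathcal D\chi\,dt=\tfrac12\chi(t_n)^2+\tfrac12\chi(t_{n-1})^2\ge0.$$

If $\mathcal D\chi=0$, this gives $\chi(t_n)=0$, hence $\chi'=0$, and so $\chi=0$. By scaling, $\|\chi\|_{I_n}\le C\tau\|\mathcal D\chi\|_{I_n}$.

Expansion in eigenfunctions of $\Lambda$ now shows that $\mathcal D+\Lambda$ maps $\mathbb P_q(I_n;H^2)$ bijectively onto $\mathbb P_q(I_n;L^2)$, with

$$c\tau^{-2}\|z\|_Q^2+\|\Lambda z\|_Q^2\le\|(\mathcal D+\Lambda)z\|_Q^2.$$

Consequently

$$\|Gz\|_Q\le C\|z\|_Q^{1/2}\|\Lambda z\|_Q^{1/2}\le C\tau^{1/2}\|(\mathcal D+\Lambda)z\|_Q.$$

Equation (4.1) reads $(\mathcal D+\Lambda+G)z=g+\kappa\varphi^n$. A Neumann series solves it uniquely for small $\tau$.

Since $z'$ has degree less than $q$ and $\kappa$ has degree $q$, scaling gives $\|z'\|_Q+\tau^{-1/2}\|\delta\|\le C\|-z'+\kappa\delta\|_Q$. We obtain

$$Z_n\le C(\|\Lambda z\|_Q+\|g\|_Q),\qquad \tau^{-1}\|z\|_Q+Z_n\le C(\|g\|_Q+\tau^{-1/2}\|\varphi^n\|).\tag{4.2}$$

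Together with $\|\varphi^{n-1}\|\le C\tau^{-1/2}\|z\|_Q$, this proves part 1.

*The $H^1$ estimate.* Suppose $\varphi^n\in H^1$. Test (4.1) with $\Lambda z$, use Young's inequality, and discard the nonnegative term $|\delta|_1^2$. This gives

$$|z(t_{n-1})|_1^2+\|\Lambda z\|_Q^2\le|\varphi^n|_1^2+\|g-Gz\|_Q^2.$$

For $y=z-z(t_{n-1})$ we have $\int_{I_n}|y|_1^2\,dt\le\|y\|_Q\|\Lambda y\|_Q\le C\tau Z_n^2$. Therefore

$$\|Gz\|_Q^2\le C\tau\big(|z(t_{n-1})|_1^2+Z_n^2\big).$$

Transfer from $\Gamma_n$ to $\Gamma_{n-1}$ changes $\|\cdot\|$ and $|\cdot|_1$ by factors $1+O(\tau)$. Using (4.2) and absorbing, we get

$$|\varphi^{n-1}|_1^2+cZ_n^2\le(1+C\tau)|\varphi^n|_1^2+C\|g\|_Q^2.\tag{4.3}$$

The discrete Gronwall inequality proves part 2.

*Smoothing.* Let $g=0$. Testing (4.1) with $z$ gives

$$\|z(t_{n-1})\|^2+\int_{I_n}|z|_1^2\,dt\le\|\varphi^n\|^2+C\|z\|_Q^2.$$

By (4.2) and the inverse inequality in time,

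$$\|\varphi^{n-1}\|^2+c\tau|\varphi^{n-1}|_1^2\le(1+C\tau)\|\varphi^n\|^2.$$

Hence $\tau\sum_{n<m}|\varphi^n|_1^2\le C\|\varphi^m\|^2$. Multiply (4.3) by $(m-n)\tau$ and sum by parts over $1\le n<m$:

$$c\sum_{n<m}(m-n)\tau Z_n^2\le(1+CT)\,\tau\sum_{n<m}|\varphi^n|_1^2\le C\|\varphi^m\|^2.$$

Finally, $\tau Z_m^2\le C\|\varphi^m\|^2$ by (4.2). This proves part 3. ∎

## 5. Proofs of the upper bounds

Let $u_h$ be any solution of (2.1). Write

$$E_n=E_n(e),\qquad Y_n=\|e\|_n+\tau^{1/2}\big(\|e^n\|+\|e^{n-1}\|\big),\qquad \mu=h+h^2/\tau.$$

Formula (2.2) implies

$$\tau^{1/2}\sup_{t\in I_n}\|\phi\|_{\Gamma(t)}\le C\alpha_n(\phi).\tag{5.1}$$

Cauchy–Schwarz then gives

$$|B_n(e,\phi)-(e^{n-1},\phi_+^{n-1})|\le C\big(\tau^{-1}Y_n\,\alpha_n(\phi)+E_n\,E_n(\phi)\big).\tag{5.2}$$

The next lemma transfers Galerkin orthogonality to the cylinder $Q_n$. It also holds for $\rho=0$.

**Lemma 8.** For $z\in\mathbb P_q(I_n;H^2(\Gamma_n))$ put

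$$F_n(z)=(e^n,z(t_n))-(e^{n-1},z(t_{n-1})\circ p_{t_n})+(\hat e,-z'+L_nz)_{Q_n}$$

and $\|z\|_*=\|z\|_{L^2(I_n;H^2)}+\|z'\|_{Q_n}$. Then

$$|F_n(z)|\le C\big((h+\tau)E_n+\mu Y_n\big)\|z\|_*.$$

*Proof.* Let $\tilde z(x,t)=z(p_{t_n}x,t)$. Its pullback is $z$. The pullback of its material derivative is

$$z'+(Dp_{t_n}\,w)(\Psi_ty,t)\cdot\nabla_{\Gamma_n}z=z'+w(y,t_n)\cdot\nabla_{\Gamma_n}z+O(\tau)|\nabla_{\Gamma_n}z|.$$

Also $\mathbf n_t\cdot\nabla\tilde z=(\mathbf n_t-\mathbf n_{t_n})\cdot\nabla\tilde z$, so (3.1) gives $J_n(\tilde z,\tilde z)^{1/2}\le C\tau\|z\|_*$.

Pull the surface integrals in $B_n(e,\tilde z)$ back to $Q_n$. Replace the metric and area element by those of $\Gamma_n$, at a relative cost $O(\tau)$, and integrate by parts on $\Gamma_n$. This yields

$$\big|B_n(e,\tilde z)-(e^{n-1},\tilde z_+^{n-1})-F_n(z)\big|\le C\tau E_n\|z\|_*.$$

The function $\tilde z$ is polynomial in $t$, so $\mathcal I_h\tilde z\in W_n$. By (2.3), we may replace $\tilde z$ by $\zeta=\tilde z-\mathcal I_h\tilde z$ in the last display. Lemma 5 with $l=1$, together with the inverse inequality $\tau\|z'\|_{L^2(I_n;H^2)}\le C\|z\|_{L^2(I_n;H^2)}$, gives

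$$\alpha_n(\zeta)\le C(h^2+\tau h)\|z\|_*,\qquad E_n(\zeta)\le Ch\|z\|_*.$$

Now apply (5.2). ∎

### Proof of Theorem 1

Write $e=\eta+\xi$ with $\eta=u-v$ and $\xi=v-u_h$. Abbreviate $\alpha_n=\alpha_n(\eta)$ and $A_n=A_n(\eta)$, and put $\theta=\varepsilon^2/\tau$. The hypotheses give

$$\mu\le2\gamma,\qquad \mu\le\theta\le C(1+\rho^{-1}),\qquad \theta\alpha_n\le CA_n.$$

**Step 1: the energy inequality.** By (2.2),

$$\begin{aligned}
B_n(e,e)-(e^{n-1},e_+^{n-1})={}&\tfrac12\big(\|e^n\|^2-\|e^{n-1}\|^2+\|e_+^{n-1}-e^{n-1}\|^2\big)+\nu\|\nabla_\Gamma e\|_n^2\\
&+J_n(e,e)+\int_{I_n}\big[\sigma\bar e^2+\tfrac12(e\operatorname{div}_\Gamma w,e)_{\Gamma(t)}\big]dt.
\end{aligned}$$

By (2.3), the left side equals $B_n(e,\eta)-(e^{n-1},\eta_+^{n-1})$. So (5.2) and Young's inequality give

$$\|e^n\|^2-\|e^{n-1}\|^2+\|e_+^{n-1}-e^{n-1}\|^2+cE_n^2\le C\big(Y_n^2+E_n(\eta)^2+\tau^{-1}Y_n\alpha_n\big).\tag{5.3}$$

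**Step 2: duality on one slab.** Put

$$\chi_n=\xi|_{Q_n}+\eta^n\in\mathbb P_q(I_n;L^2(\Gamma_n)),\qquad R_n=\varepsilon E_n+\mu Y_n+A_n.$$

Then $\chi_n(t_n)=e^n$. By (3.2) and (5.1), $\|\hat e-\chi_n\|_{Q_n}\le CR_n$. With the inverse inequality in time, this gives

$$\|e\|_n+\tau^{1/2}\|e^n\|\le C\big(\|\chi_n\|_{Q_n}+R_n\big).\tag{5.4}$$

Let $z_n$ solve (4.1). The definition of $\kappa$ gives $(\chi_n,\kappa\delta_n)_{Q_n}=(e^n,\delta_n)$. Hence

$$F_n(z_n)=(e^n,\varphi^n)-(e^{n-1},\varphi^{n-1})+(\chi_n,g_n)_{Q_n}+(\hat e-\chi_n,-z_n'+L_nz_n)_{Q_n}.$$

Lemma 8 now yields

$$\big|(e^n,\varphi^n)-(e^{n-1},\varphi^{n-1})+(\chi_n,g_n)_{Q_n}\big|\le CR_nZ_n.\tag{5.5}$$

**Step 3: the space-time bound.** Let $Y^2=\sum Y_n^2$ and $A^2=\sum A_n^2$. Take $\varphi^N=0$ and $g_n=\chi_n$, and sum (5.5). The nodal terms telescope to zero because $e^0=0$. Lemma 7(2) gives $\sum\|\chi_n\|_{Q_n}^2\le C\sum R_n^2$. By (5.4),

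$$Y\le C\big(\varepsilon|||e|||+\mu Y+A\big).$$

Sum (5.3) over $1\le n\le m$, maximize over $m$, and multiply by $\varepsilon^2$. Since $\theta\alpha_n\le CA_n$,

$$\varepsilon^2|||e|||^2\le C\big(\varepsilon^2Y^2+A^2+YA\big).$$

Together these give $Y^2\le C\big((\varepsilon^2+\mu^2)Y^2+A^2+YA\big)$. For small $\gamma$ we conclude that $Y\le CA$, and then that $\varepsilon|||e|||\le CA$. This is (2.4).

With zero data and $u=v=0$, the bound forces $E_n(u_h)=0$ for all $n$. So the square linear system (2.1), taken over all slabs and modulo functions with $E_n=0$, is injective. It is therefore uniquely solvable.

**Step 4: the bound uniformly in time.** Assume $\ell\theta\le\gamma$. Let $X=\max_n\|e^n\|$ and $A_\infty=\max_n\tau^{-1/2}A_n$. From (5.3),

$$E_n^2\le C\big(\tau^{-1}Y_n^2+E_n(\eta)^2+\tau^{-1}\alpha_n^2\big),\qquad\text{so}\qquad R_n\le C(\theta^{1/2}Y_n+A_n).$$

Use (5.5) on a single slab, with $\varphi^n=0$ and $g_n=\chi_n$. Lemma 7(1) gives $\|\chi_n\|_{Q_n}\le C(\tau^{1/2}X+R_n)$. Insert this in (5.4) and absorb $\theta^{1/2}Y_n$ to obtain

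$$Y_n\le C\tau^{1/2}(X+A_\infty),\qquad R_n\le C\tau^{1/2}(\theta^{1/2}X+A_\infty).\tag{5.6}$$

Choose $m$ with $\|e^m\|=X$, and start the dual recursion from $\varphi^m=e^m$ with all $g_n=0$. By Lemma 7(3), Cauchy–Schwarz and $\sum_{i\le N}1/i\le\ell$, we have $\sum_{n\le m}\tau^{1/2}Z_n\le C\ell^{1/2}X$. Summing (5.5) gives

$$X^2\le C\ell^{1/2}(\theta^{1/2}X+A_\infty)X.$$

For small $\gamma$ it follows that $X\le C\ell^{1/2}A_\infty$.

Finally, (3.3) and (5.1) give $\sup_{t\in I_n}\|e\|_{\Gamma(t)}\le C\tau^{-1/2}(Y_n+R_n)$. With (5.6) this proves (2.5). ∎

### Proof of Corollary 2

Let $\Pi$ be the $L^2(I_n)$ projection onto $\mathbb P_q$, taken at fixed $x$. Choose $v=\Pi\mathcal I_hu$. Then $\eta=u-v=\eta_1+\eta_2$, where

$$\eta_1=u-\Pi u,\qquad \eta_2=\Pi(u-\mathcal I_hu).$$

Put $M_n=\|u\|_{H^r(\mathcal S^n)}$. The interpolation bounds below do not use (1.1), so by density we may take $u$ smooth.

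The kernel $\mathcal K(t,s)$ of $\Pi$ satisfies $|\mathcal K|+\tau|\partial_t\mathcal K|\le C/\tau$. Lemma 5 with $g=u(\cdot,s)$ therefore gives

$$\|\eta_2\|_n+\tau\|\partial_t\eta_2\|_n+h\|\nabla\eta_2\|_n+hJ_n(\eta_2,\eta_2)^{1/2}\le Ch^{k+1}M_n.$$

For $\eta_1$ we use the one-dimensional estimate

$$|\partial_t^i(g-\Pi g)(t)|^2\le C\tau^{2(l-i)-1}\int_{I_n}|g^{(l)}(s)|^2\,ds,\qquad0\le i<l\le q+1.$$

Apply it to $u(x,\cdot)$ with $l=q+1$, and to $\nabla u(x,\cdot)$ with $l=j:=\min(q+1,r-1)$. Integrate over $x\in\Gamma(t)$ or $x\in\omega_n$, use the chain rule and (3.1), and integrate over $t$. This gives

$$\|\eta_1\|_n+\tau\|\partial_t\eta_1\|_n\le C\tau^{q+1}M_n,\qquad \|\nabla\eta_1\|_n+J_n(\eta_1,\eta_1)^{1/2}\le C\tau^jM_n.$$

For $q=0$, the bound for $\partial_t\eta_1=\partial_tu$ is immediate. Since $q\le j\le q+1$, we conclude that

$$\alpha_n(\eta)\le C(h^{k+1}+\tau h^k+\tau^{q+1})M_n,\qquad E_n(\eta)\le C(h^k+\tau^j)M_n.$$

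In case (a), $\varepsilon\simeq h+\tau$ and $\rho^{-1}\le C$. If $k>q$, then $j=q+1$. If $k\le q$, then $j=q$ and $h\tau^q\le h^{k+1}+\tau^{q+1}$. In both cases $A_n\le C(h^{k+1}+\tau h^k+\tau^{q+1})M_n$. Moreover $\ell\varepsilon^2/\tau\le C(\ell h^2/\tau+\ell\tau)$, and $\ell\tau\to0$ as $\tau\to0$.

In case (b), $\varepsilon\simeq(h/\rho)^{1/2}$ and $(1+\rho^{-1})h\le C\varepsilon$. Hence $A_n\le C\varepsilon h^kM_n$.

Theorem 1 now gives all the assertions. ∎

### Proof of Theorem 4

Let $g_n=\tau^{-1}\int_{I_n}\hat e\,dt$. Run the dual recursion (4.1) with polynomial degree zero and $\varphi^N=0$. Then

$$L_nz_n+\delta_n/\tau=g_n,\qquad \delta_n=z_n-\varphi^n.$$

Put $Z_{N+1}=0$ and $\widetilde Z_n=Z_n+Z_{n+1}$. We have $\|\delta_n\|\le\tau^{1/2}Z_n$ and $\tau^{1/2}\|\delta_n\|_{H^2}\le C\widetilde Z_n$. By interpolation, $\|\delta_n\|_{H^1}\le C\widetilde Z_n$.

The function $z(t)=z_n-(t-t_{n-1})\delta_n/\tau$ has degree one, so Lemma 8 applies to it. It satisfies $\|z\|_*\le C\widetilde Z_n$ and

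$$F_n(z)=(e^n,\varphi^n)-(e^{n-1},\varphi^{n-1})+\|g_n\|_{Q_n}^2+(\hat e,L_n(z-z_n))_{Q_n}.$$

After integration by parts, the last term is at most $C\tau^{1/2}E_n\widetilde Z_n$ in absolute value. Sum over $n$, and use Lemmas 7(2) and 8 together with $\sum Y_n^2\le C|||e|||^2$:

$$\Big(\sum_n\|g_n\|_{Q_n}^2\Big)^{1/2}\le C(\tau^{1/2}+\mu)\,|||e|||\le Ch^{1/2}|||e|||.$$

The first bound in (1.3) finishes the proof. ∎

## 6. Proof of the lower bound (Theorem 3)

### The surface and the solution

Write $x=(x',x_d)$ and let $\mathbf e_i$ be the coordinate vectors. Let $\Gamma_0$ be a smooth closed convex hypersurface containing the flat piece $[-2,2]^{d-1}\times\{0\}$. Take $w=\mathbf e_d$, so that $\Gamma(t)=\Gamma_0+t\mathbf e_d$.

Choose $U\in C^\infty(\Gamma_0)$ with mean zero and $U=x_1^2/2$ on the flat piece. Choose a smooth function $\psi$ that vanishes near $0$ and equals $1$ on $[\frac12,1]$. Set $u(x,t)=\psi(t)U(x-t\mathbf e_d)$ on $\mathcal S$, and define $f$ by (1.1).

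### The mesh

Put

$$\lambda=\Big(\frac{1+\rho}{(1+C_0)h}\Big)^{1/2},\qquad o_i=\operatorname{sign}\cos\big(\lambda(i+\tfrac12)h\big),$$

with $\operatorname{sign}0=1$. Then $ch^{-1/2}\le\lambda\le h^{-1}$.

On each cube of the grid $h\mathbb Z^d$ introduce affine coordinates $X_l\in[0,1]$, where $X_l$ depends only on $x_l$:

- For $x_1\in[ih,(i+1)h]$, $X_1$ increases with $x_1$ if $o_i=1$ and decreases if $o_i=-1$.
- $X_d$ equals $0$ when $x_d$ is an odd multiple of $h$, and $1$ when it is an even multiple.
- If $d=3$, $X_2$ increases with $x_2$.

Split each cube into the $d!$ Kuhn simplices $\{X_{\pi(1)}\ge\dots\ge X_{\pi(d)}\}$. The subdivision of a face depends only on the coordinates along that face, so the mesh is conforming.

Each simplex has exactly one edge parallel to each $\mathbf e_l$. On that simplex, the derivative $\partial_l$ of an affine function is its difference quotient along this edge.

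### A defect identity

Fix a slab $I_n\subset[\frac12,1]$. Its midpoint $t_*$ is an odd multiple of $h$, and $I_n=[t_*-h,t_*+h]$.

Let $O=[0,1]^{d-1}\times I_n$. We regard $O$ both as a box in the spatial mesh and as a parameter domain for part of $\mathcal S^n$, through $x_d=t$. In these coordinates

$$e(x',t)=x_1^2/2-u_h\big((x',t),t\big).$$

This function is continuous, and it is quadratic on each simplex of $O$. The usual inverse inequalities therefore apply to it.

For a grid point $a\in h\mathbb Z^{d-1}\cap(0,1)^{d-1}$ with $a_1=ih$, let $P_a$ be the union of the simplices that contain the edge from $(a,t_*)$ to $(a+h\mathbf e_1,t_*)$.

In each cube of $O$, the simplices whose $\mathbf e_1$-edge lies in the plane $x_d=t_*$ fill the region $\{X_1\ge X_d\}$. On this region the mean of $X_1$ is $2/3$. For $d=2$, $P_a$ consists of this region in two cubes. For $d=3$ the same holds after translating pieces in the direction $\mathbf e_2$. Thus $P_a$ is symmetric about $x_d=t_*$, and

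$$|P_a|=h^d,\qquad \frac1{|P_a|}\int_{P_a}x_1=a_1+\frac h2+\frac{o_ih}6.$$

Let $\partial^+$ denote the forward difference quotient in the direction $\mathbf e_1$. On $P_a$ we have $\partial_1u_h=\partial^+u_h((a,t_*),t)$. This is an affine function of $t$ alone, so by symmetry its mean over $P_a$ is its value at $t_*$. Since $\partial^+(x_1^2/2)=a_1+h/2$ at $a$, we obtain

$$\int_{P_a}\partial_1e=h^d\Big(\partial^+e(a,t_*)+\frac{o_ih}6\Big).\tag{6.1}$$

The last term is present whatever $u_h$ is.

### The test function

Fix $0\le\beta\in C_c^\infty((0,1)^{d-1})$ with $\beta=1$ on $[\frac14,\frac34]^{d-1}$, and put $\zeta(x')=\beta(x')\sin(\lambda x_1)$. Let $v\in V_n$ take the values $\zeta(a)$ at the vertices $(a,t_*)$ and vanish at all other vertices. Regard $v$ as a time-independent element of $W_n$.

This function is supported in $O$, and its traces on $\Gamma_{n-1}$ and $\Gamma_n$ vanish. For small $h$ and $t\in I_n$, only the flat part of $\Gamma(t)$ meets $O$, and $\mathbf n_t=\pm\mathbf e_d$ on $O$. So (2.3) becomes

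$$\int_O\partial_1e\,\partial_1v=\int_Oe\,\partial_dv-\sum_{1<l<d}\int_O\partial_le\,\partial_lv-\sigma\int_{I_n}\bar e\,\bar v\,dt-J_n(e,v).\tag{6.2}$$

Put $b_n=\int_{I_n}\|e\|_{L^1(\Gamma(t))}\,dt$.

**The left side of (6.2).** We have $\partial_1v=\partial^+\zeta(a)$ on $P_a$, and $\partial_1v=0$ outside these patches. By (6.1), the left side equals

$$h^d\sum_a\partial^+\zeta(a)\,\partial^+e(a,t_*)+\frac{h^{d+1}}6\sum_ao_i\,\partial^+\zeta(a).$$

Summation by parts bounds the absolute value of the first term by

$$C\lambda^2h^d\sum_a|e(a,t_*)|\le C\lambda^2b_n.$$

For the second term we have

$$o_i\,\partial^+\zeta(a)=\beta(a)\,\frac2h\sin\frac{\lambda h}2\;\big|\cos\big(\lambda(i+\tfrac12)h\big)\big|+O(1).$$

Since $\lambda h\le1$, we have $\frac2h\sin\frac{\lambda h}2\ge\lambda/2$. Since also $\lambda\to\infty$, the cosine has modulus at least $\frac12$ at a fixed fraction of the grid points in $[\frac14,\frac34]^{d-1}$. Hence, for small $h$,

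$$\int_O\partial_1e\,\partial_1v\ge ch^2\lambda-C\lambda^2b_n.\tag{6.3}$$

**The right side of (6.2).** We have $|v|\le C$, $|\partial_dv|\le C/h$, and $|\partial_lv|\le C$ for $1<l<d$. Also $\|\partial_le\|_{L^1(O)}\le Ch^{-1}b_n$. So the first three terms are bounded by $Ch^{-1}b_n$.

For the last term, $u_h$ is affine in time, and so

$$J_n(e,v)=-\rho\tau\int_O\partial_du_h(x,t_*)\,\partial_dv(x)\,dx.$$

Let $m_\pm(a)$ be the slopes of $u_h(\cdot,t_*)$ on the vertical edges above and below $(a,t_*)$. On the simplices containing these edges, $\partial_du_h(\cdot,t_*)=m_\pm(a)$ and $\partial_dv=\mp\zeta(a)/h$. The two patches are mirror images, of volume at most $Ch^d$. Therefore

$$|J_n(e,v)|\le C\rho h^d\sum_a|m_+(a)-m_-(a)|.$$

The partial time derivative of the bulk function $u_h$ is continuous in $x$. Hence $m_+(a)-m_-(a)$ is, up to sign, the jump of $\frac d{dt}e(a,t)$ at $t_*$. The inverse inequality bounds this jump by $Ch^{-d-1}$ times the $L^1$ norm of $e$ on the adjacent simplices. Thus $|J_n(e,v)|\le C\rho h^{-1}b_n$.

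The right side of (6.2) is therefore at most $C(1+\rho)h^{-1}b_n\le C\lambda^2b_n$.

### Conclusion

Comparison with (6.3) gives $b_n\ge ch^2/\lambda$. There are $1/(4h)$ slabs in $[\frac12,1]$, so

$$\|e\|_{\mathcal S}\ge c\sum_nb_n\ge\frac{ch}\lambda\ge c\,h^{3/2}(1+\rho)^{-1/2}.\qquad∎$$

For $\rho=0$ the mesh reverses its diagonals at intervals of length comparable to $h^{1/2}$. The theorem therefore does not conflict with second-order convergence observed on particular mesh families.

## 7. What remains open

For the unmodified method, (1.3) and Theorem 3 place the worst-case $L^2(\mathcal S)$ order between $1$ and $3/2$. We prove order $3/2$ only for the averages in Theorem 4. We do not know whether the factor $\ell^{1/2}$ in (2.5) is necessary. We also do not treat approximate geometry, which [5] analyses in the energy norm.
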